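\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\BrPic}{\mathsf{BrPic}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\Stab}{\mathsf{Stab}}
\DeclareMathOperator{\Alt}{\mathsf{Alt}}
\DeclareMathOperator{\ind}{\mathsf{ind}}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\bt}{\boxtimes}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Brauer-Picard groups and non-degenerate $3$-cocycles]
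{On the Brauer-Picard groups of pointed fusion categories with a non-degenerate $3$-cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Marshall and Nikshych that computes the Brauer-Picard group
of the pointed fusion category attached to an elementary abelian $p$-group and a $3$-cocycle
with non-degenerate alternating part. The proof works from the definition of a bimodule category
and needs neither the Drinfeld center nor Lagrangian algebras. It is the same for all primes
and applies to every finite abelian group.
\end{abstract}

\maketitle

\section{Introduction}

Let $\C=\C(V,\,\omega)$ be the fusion category of vector spaces graded by an elementary abelian $p$-group $V$,
with associator $\omega\in H^3(V,\,k^\times)$. Its Brauer-Picard group $\BrPic(\C)$, defined by
Etingof, Nikshych, and Ostrik \cite{ENO}, is formed by the classes of invertible $\C$-bimodule categories
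and governs the graded extensions of $\C$.

The class $\omega$ has an alternating part $\omega_{alt}\in\bigwedge^3(V^*)$, which is called
non-degenerate if the contraction $\iota(\omega_{alt}):V\to\bigwedge^2(V^*)$ is injective.
Marshall and Nikshych proved that in this case there is an exact sequence
\begin{equation}
\label{MN sequence}
0\to V\xrightarrow{\iota(\omega_{alt})}{\bigwedge}^2(V^*)\to\BrPic(\C(V,\,\omega))\to\Stab(\omega)\to 0,
\end{equation}
where $\Stab(\omega)\subset GL(V)$ is the stabilizer of the class $\omega$. This is
\cite[Theorem 5.5]{MN} for odd $p$ and \cite[Corollary 5.10]{MN} for $p=2$. From it they obtained
their results on extra special $p$-groups and the appearance of finite groups of Lie type
among the composition factors of Brauer-Picard groups.

The proof in \cite{MN}, the only one that we know of, takes place in the center $\Z(\C)$.
It starts from the isomorphism $\BrPic(\C)\cong\Aut^{br}(\Z(\C))$, one of the main theorems of \cite{ENO}.
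The invertible objects of $\Z(\C)$ are then determined and shown to span a Lagrangian subcategory,
which every braided autoequivalence must preserve. Finally, the theory of Lagrangian algebras \cite{DMNO}
is used to show that such an autoequivalence is induced from $\C$ \cite[Theorem 3.3]{MN}.

In this paper we replace these three steps by one observation. The group $V\times V$ permutes the
simple objects of an invertible $\C$-bimodule category. On the stabilizer $L$ of a simple object
the associator is a coboundary, so the trilinear form $\omega_{alt}\oplus\omega_{alt}$ vanishes on $L$.
Since $L$ projects onto the first factor, $(a,0)\in L$ forces $\omega_{alt}(a,-,-)=0$, that is, $a=0$.
Hence the bimodule category is free of rank one on the left, and so comes from a tensor autoequivalence of $\C$.
The sequence \eqref{MN sequence} is then read off from the definitions.

The description of module categories by stabilizers and cochains is due to Ostrik \cite{O}.
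Invertible bimodule categories were described in these terms by Davydov \cite{D} and by Nikshych and Riepel
\cite[Proposition 5.2]{NR} for $\omega=1$ (see also \cite{N}), and by Galindo and Plavnik \cite{GP} in general.
The alternation of a $3$-cocycle is a classical invariant, applied to twisted doubles by Mason and Ng \cite{MNg}.
The relation between tensor autoequivalences and bimodule categories of rank one is also known,
see \cite[Section 4.3]{ENO}, \cite[Theorems 1.3 and 1.4]{GP}, \cite[Proposition 3.1]{MN}, and, for finite tensor
categories, \cite{SY}. Our contribution is the observation above (Proposition~\ref{key}) and its use
to bypass the center. We assume none of these classification results, and prove the elementary parts of them that we need.

Here is the plan of the paper.

In Section~\ref{section 2} we fix notation and collect the properties of the alternation of cochains.

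In Section~\ref{section 3} we find the kernel and the image of the homomorphism from tensor autoequivalences
to invertible bimodule categories.

In Section~\ref{section 4} we obtain the exact sequence for an arbitrary finite abelian group
(Theorem~\ref{main}) and specialize it to \eqref{MN sequence} (Corollary~\ref{MN theorem}).

\section{Preliminaries}
\label{section 2}

\subsection{Pointed fusion categories and their autoequivalences}

The ground field $k$ is algebraically closed of characteristic $0$. Module categories are finite and semisimple,
and functors are $k$-linear. Our reference for the definitions is \cite{EGNO}, and \cite{ENO} for the tensor
product of bimodule categories.

Throughout, $G$ is a finite abelian group, written additively, and $\omega:G^3\to k^\times$ is a normalized $3$-cocycle,
so that $\omega$ equals $1$ whenever one of its arguments is $0$. The category $\C=\C(G,\,\omega)$ has simple objects
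$\delta_x$, $x\in G$, with $\delta_x\ot\delta_y=\delta_{x+y}$. The associator
$(\delta_x\ot\delta_y)\ot\delta_z\to\delta_x\ot(\delta_y\ot\delta_z)$ is the scalar $\omega(x,y,z)$.
The coboundary of a $2$-cochain $\mu$ is
\begin{equation}
\label{coboundary}
d\mu(x,y,z)=\frac{\mu(y,z)}{\mu(x,y)}\cdot\frac{\mu(x,y+z)}{\mu(x+y,z)}.
\end{equation}

A tensor autoequivalence $F=F_{f,\mu}$ of $\C$ is given by an automorphism $f$ of $G$, with $F(\delta_x)=\delta_{f(x)}$,
and by scalars $\mu(x,y):F(\delta_x)\ot F(\delta_y)\xrightarrow{\sim} F(\delta_x\ot\delta_y)$.
The axiom of a tensor functor reads $d\mu=\omega/f^*\omega$. So $\mu$ exists exactly when $f$ belongs to the stabilizer
$\Stab(\omega)$ of the class of $\omega$, and is then unique up to a $2$-cocycle.
Passing to an isomorphic tensor functor amounts to multiplying $\mu$ by a coboundary.
Thus the group $\Aut(\C)$ of isomorphism classes of tensor autoequivalences is an extension
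\begin{equation}
\label{Aut}
0\to H^2(G,\,k^\times)\xrightarrow{\mu\,\mapsto F_{\id,\mu}}\Aut(\C)\xrightarrow{F_{f,\mu}\mapsto f}\Stab(\omega)\to 0.
\end{equation}

\subsection{Alternation of cochains}

For a function $c:G^n\to k^\times$ put
\[
\Alt(c)(x_1,\dots,x_n)=\prod_{\sigma\in S_n}c(x_{\sigma(1)},\dots,x_{\sigma(n)})^{\sgn(\sigma)}.
\]
If two of the $x_i$ coincide, or if $c$ is symmetric in two of its arguments, the factors cancel in pairs
and the product is $1$. Set
\[
\psi=\Alt(\omega),\qquad
\beta_a(x,y)=\frac{\omega(a,x,y)\,\omega(x,y,a)}{\omega(x,a,y)},\qquad a,x,y\in G.
\]
The next lemma is standard.

\begin{lemma}
\label{alt}
\begin{enumerate}
\item[(i)] $\Alt(d\mu)=1$ for every $2$-cochain $\mu$.
\item[(ii)] $\Alt$ identifies $H^2(G,\,k^\times)$ with the group of alternating bicharacters of $G$.
\item[(iii)] Each $\beta_a$ is a $2$-cocycle, and $\Alt(\beta_a)=\psi(a,-,-)$. The function $\psi$ is multiplicative
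in each argument, and $\beta:G\to H^2(G,\,k^\times)$, $a\mapsto[\beta_a]$, is a homomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As functions of $(x,y,z)$, the terms $\mu(y,z)$ and $\mu(x,y)$ of \eqref{coboundary} differ by an even permutation
of the arguments, so their alternations cancel. Each of the other two terms is symmetric in two arguments.

(ii) For a $2$-cocycle $\mu$, the scalar $\Alt(\mu)(x,y)=\mu(x,y)/\mu(y,x)$ is the commutator of lifts of $x$ and $y$
to the central extension defined by $\mu$. So $\Alt(\mu)$ is an alternating bicharacter depending only on $[\mu]$.
If it is trivial, the extension is abelian, and it splits because $k^\times$ is divisible.
Finally, write $G=\bigoplus_i\langle e_i\rangle$. An alternating bicharacter $b$ equals $\Alt(\mu)$, where $\mu$ is the bicharacter
with $\mu(e_i,e_j)=b(e_i,e_j)$ for $i<j$ and $\mu(e_i,e_j)=1$ for $i\geq j$.

(iii) Expanding the definitions gives $\Alt(\beta_a)=\psi(a,-,-)$ and
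\[
d\beta_a(x,y,z)=\frac{d\omega(x,a,y,z)\,d\omega(x,y,z,a)}{d\omega(a,x,y,z)\,d\omega(x,y,a,z)}=1.
\]
By (ii), $\psi$ is multiplicative in its last two arguments. Being invariant under cyclic permutations,
it is multiplicative in the first one too. Hence $\beta$ is a homomorphism, again by (ii).
\end{proof}

\begin{definition}
\label{nondeg}
We call $\omega$ {\em non-degenerate} if $\psi(a,-,-)=1$ only for $a=0$.
\end{definition}

By Lemma~\ref{alt}, this condition depends only on the class of $\omega$, and it says that $\beta$ is injective.

\section{Bimodule categories induced by autoequivalences}
\label{section 3}

\subsection{The homomorphism $\Aut(\C)\to\BrPic(\C)$}

Write $\C^{\op}$ for $\C$ with the reversed tensor product. A $\C$-bimodule category is a left module category over
$\C\bt\C^{\op}$. Equivalently, it is a left $\C$-module category on which $\C$ acts from the right by left module endofunctors.

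As for rings, a left module endofunctor $\Phi$ of $\C$ satisfies $\Phi(X)\cong X\ot\Phi(\be)$, and a morphism
of such endofunctors is determined by its component at $\be$. In other words, there is a tensor equivalence
\cite[Section 7.12]{EGNO}
\begin{equation}
\label{regular}
\C^{\op}\xrightarrow{\sim}\mathrm{Fun}_\C(\C,\,\C):\ Y\mapsto(-\ot Y).
\end{equation}

For a tensor autoequivalence $F$ of $\C$, let $\C_F$ be the regular left module category $\C$ with the right action
$(M,\,Y)\mapsto M\ot F(Y)$. The unit equivalence $\C_F\bt_\C\C\cong\C_F$, $M\bt N\mapsto M\ot F(N)$,
is a bimodule equivalence $\C_F\bt_\C\C_{F'}\cong\C_{FF'}$. So we have a homomorphism
\[
\ind:\Aut(\C)\to\BrPic(\C):\ F\mapsto\C_F.
\]

\begin{remark}
Up to the choice of the side on which the action is twisted, $\ind$ corresponds to the induction homomorphism
of \cite{MN}, see \cite[Example 6.4]{NR}. This explains the notation and is not used below.
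\end{remark}

\subsection{The kernel}

\begin{proposition}
\label{kernel}
The kernel of $\ind$ is the subgroup $\beta(G)$ of $H^2(G,\,k^\times)\subset\Aut(\C)$.
\end{proposition}

\begin{proof}
Let $F=F_{f,\mu}$. By \eqref{regular}, the left module equivalences $\C_F\to\C$ are the functors $-\ot\delta_a$, $a\in G$,
and a bimodule structure on $-\ot\delta_a$ is a family of isomorphisms
\[
t(x):F(\delta_x)\ot\delta_a\xrightarrow{\sim}\delta_a\ot\delta_x,\qquad x\in G,
\]
compatible with the tensor product. Such isomorphisms exist only if $f=\id$, and then they are non-zero scalars.
Compatibility means that $\mu(x,y)\,t(x+y)$ equals the composition (we omit the signs $\ot$)
\begin{multline*}
(\delta_x\delta_y)\delta_a\xrightarrow{\omega(x,y,a)}\delta_x(\delta_y\delta_a)
\xrightarrow{t(y)}\delta_x(\delta_a\delta_y)
\xrightarrow{\omega(x,a,y)^{-1}}(\delta_x\delta_a)\delta_y\\
\xrightarrow{t(x)}(\delta_a\delta_x)\delta_y
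\xrightarrow{\omega(a,x,y)}\delta_a(\delta_x\delta_y),
\end{multline*}
which is $\beta_a(x,y)\,t(x)\,t(y)$. So $\C_F\cong\C$ if and only if $f=\id$ and $[\mu]=[\beta_a]$ for some $a\in G$.
\end{proof}

\subsection{The image}

Let $\M$ be an invertible $\C$-bimodule category. The objects $\delta_x$ are invertible, so $G$ acts from the left
and from the right on the set of isomorphism classes of simple objects of $\M$.

\begin{lemma}
\label{transitive}
Both actions are transitive.
\end{lemma}

\begin{proof}
If the right action is not transitive, then $\M=\M_1\oplus\M_2$ for non-zero right module subcategories $\M_1,\,\M_2$.
Let $\N$ be the inverse of $\M$. Then
\[
\C\cong(\M_1\bt_\C\N)\oplus(\M_2\bt_\C\N)
\]
as right module categories, and both summands are non-zero because $\M_i\bt_\C\N\bt_\C\M\cong\M_i$.
This is impossible, since $G$ permutes the simple objects of $\C$ transitively. The left action is treated symmetrically.
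\end{proof}

The following is the main step of the proof.

\begin{proposition}
\label{key}
If $M$ is a simple object of $\M$ and $\delta_a\ot M\cong M$, then $\psi(a,x,y)=1$ for all $x,y\in G$.
\end{proposition}

\begin{proof}
Regard $\M$ as a left module category over $\C\bt\C^{\op}=\C(G\times G,\,\Omega)$, where
\[
\Omega\bigl((x,x'),(y,y'),(z,z')\bigr)=\omega(x,y,z)\,\omega(z',y',x')^{-1}.
\]
Let $L\subset G\times G$ be the stabilizer of the class of $M$, and choose isomorphisms $\delta_g\ot M\cong M$ for $g\in L$.
They turn the module associator $(\delta_g\ot\delta_h)\ot M\to\delta_g\ot(\delta_h\ot M)$ into a scalar $\nu(g,h)\in k^\times$,
and the pentagon axiom into the identity
\[
\nu(g,h)\,\nu(g+h,l)=\nu(h,l)\,\nu(g,h+l)\,\Omega(g,h,l),\qquad g,h,l\in L.
\]
Thus $\Omega$ is a coboundary on $L$. By Lemma~\ref{alt}(i), applied to $L$, we have $\Alt(\Omega)=1$ on $L^3$.

By assumption $(a,0)\in L$. Given $x,y\in G$, the transitivity of the right action provides $x',y'\in G$
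with $(x,x'),\,(y,y')\in L$. Therefore
\[
1=\Alt(\Omega)\bigl((a,0),(x,x'),(y,y')\bigr)=\psi(a,x,y)\,\psi(0,x',y')=\psi(a,x,y).\qedhere
\]
\end{proof}

\begin{corollary}
\label{onto}
If $\omega$ is non-degenerate, then $\ind$ is surjective.
\end{corollary}

\begin{proof}
Let $M$ be a simple object of an invertible bimodule category $\M$. The left action of $G$ on the simple objects
is transitive by Lemma~\ref{transitive} and free by Proposition~\ref{key}. So the left module functor
$\C\to\M$, $X\mapsto X\ot M$, is bijective on classes of simple objects, hence is an equivalence.
Use it to identify $\M$ with $\C$. By \eqref{regular}, the right action becomes $(X,\,Y)\mapsto X\ot F(Y)$
for a tensor functor $F:\C\to\C$. We have $F(\delta_y)\cong\delta_{f(y)}$ for an endomorphism $f$ of $G$.
Since the right action is transitive, $f$ is surjective, hence bijective. So $F$ is an autoequivalence and $\M\cong\C_F$.
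\end{proof}

\section{The Brauer-Picard group in the non-degenerate case}
\label{section 4}

\subsection{Finite abelian groups}

\begin{theorem}
\label{main}
For every finite abelian group $G$ and every non-degenerate $3$-cocycle $\omega$ on $G$ there is an exact sequence
\[
0\to G\xrightarrow{\beta}H^2(G,\,k^\times)\xrightarrow{\ind}\BrPic(\C(G,\,\omega))\to\Stab(\omega)\to 0.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{kernel} and Corollary~\ref{onto}, $\BrPic(\C)\cong\Aut(\C)/\beta(G)$.
Divide the first two groups in \eqref{Aut} by $\beta(G)$, and recall that $\beta$ is injective.
\end{proof}

\begin{remark}
This form of the statement can also be extracted from the results on the center in \cite[Section 4]{MN}.
\end{remark}

\subsection{Elementary abelian $p$-groups}

It remains to match the notation of \cite{MN}. Take $G=V=\mathbb{F}_p^n$, where $p$ is any prime,
and fix a primitive $p$th root of unity $\xi\in k$. Identify $\bigwedge^r(V^*)$ with the space of alternating $r$-linear forms on $V$ by
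\[
(\lambda_1\wedge\dots\wedge\lambda_r)(v_1,\dots,v_r)=\det\bigl(\lambda_i(v_j)\bigr).
\]
Contraction with $v\in V$ is then the substitution of $v$ for the first argument. By Lemma~\ref{alt}(ii), the rule
$\Alt(\mu)=\xi^B$ identifies the classes $[\mu]\in H^2(V,\,k^\times)$ with the forms $B\in\bigwedge^2(V^*)$.

In \cite[Section 5]{MN} the alternating part is defined as follows. The cohomology class is represented by a cocycle $\omega=\xi^c$ with
\[
c(u,v,w)=\sum_{i<j<l}c_{ijl}\,u_iv_jw_l+\sum_{i,j}b_{ij}\,u_i\,\varepsilon(v_j,w_j),
\qquad c_{ijl},\,b_{ij}\in\mathbb{F}_p,
\]
where $\varepsilon(s,t)\in\{0,1\}$ is the carry in the addition of the base $p$ digits $s$ and $t$
(so $\varepsilon(s,t)=st$ when $p=2$). Then
\[
\omega_{alt}=\sum_{i<j<l}c_{ijl}\,x_i\wedge x_j\wedge x_l,
\]
where $x_1,\dots,x_n$ are the coordinate functions on $V$.

\begin{corollary}[{\cite[Theorem 5.5 and Corollary 5.10]{MN}}]
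\label{MN theorem}
Let $p$ be any prime and let $\omega\in H^3(V,\,k^\times)$ have non-degenerate alternating part. Then there is an exact sequence
\[
0\to V\xrightarrow{\iota(\omega_{alt})}{\bigwedge}^2(V^*)\to\BrPic(\C(V,\,\omega))\to\Stab(\omega)\to 0.
\]
\end{corollary}

\begin{proof}
The second sum in $c$ is symmetric in $v$ and $w$, so it contributes nothing to $\Alt(\omega)$.
The signed sum of $u_iv_jw_l$ over the permutations of $u,v,w$ is the determinant $(x_i\wedge x_j\wedge x_l)(u,v,w)$.
Hence $\psi=\xi^{\omega_{alt}}$. So $\omega$ is non-degenerate in the sense of Definition~\ref{nondeg}, and
$\beta=\iota(\omega_{alt})$ by Lemma~\ref{alt}(iii). Now apply Theorem~\ref{main}.
\end{proof}

\begin{example}
Let $p$ be odd, $n=3$, and $\omega(u,v,w)=\xi^{u_1v_2w_3}$. Here $\omega_{alt}$ is the determinant and $\iota(\omega_{alt})$ is bijective.
The classes $x_i\in H^1(V,\,\mathbb{F}_p)$ anticommute and have square zero, so $g\in GL(V)$ raises the class of $\omega$,
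which has order $p$, to the power $\det(g)$. Thus $\BrPic(\C(V,\,\omega))\cong SL_3(\mathbb{F}_p)$,
in agreement with \cite[Section 6.1]{MN}.
\end{example}

\begin{thebibliography}{DMNO}

\bibitem[D]{D} A.~Davydov,
\textit{Modular invariants for group-theoretical modular data. I},
J.\ Algebra, \textbf{323} (2010), 1321--1348.

\bibitem[DMNO]{DMNO} A.~Davydov, M.~M\"uger, D.~Nikshych, and V.~Ostrik,
\textit{The Witt group of non-degenerate braided fusion categories},
J.\ Reine Angew.\ Math., \textbf{677} (2013), 135--177.

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik,
\textit{Tensor categories},
Mathematical Surveys and Monographs, \textbf{205}, American Mathematical Society (2015).

\bibitem[ENO]{ENO} P.~Etingof, D.~Nikshych, and V.~Ostrik,
\textit{Fusion categories and homotopy theory},
Quantum Topology, \textbf{1} (2010), no.~3, 209--273.

\bibitem[GP]{GP} C.~Galindo, J.~Plavnik,
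\textit{Tensor functors between Morita duals of fusion categories},
e-print {\em arXiv:1407.2783} (2014).

\bibitem[MN]{MN} I.~Marshall, D.~Nikshych,
\textit{On the Brauer-Picard groups of fusion categories},
e-print {\em arXiv:1603.04318} (2016).

\bibitem[MNg]{MNg} G.~Mason, S.-H.~Ng,
\textit{Group cohomology and gauge equivalence of some twisted quantum doubles},
Trans.\ Amer.\ Math.\ Soc., \textbf{353} (2001), 3465--3509.

\bibitem[N]{N} D.~Nikshych,
\textit{Grothendieck rings of module categories over Drinfeld doubles},
e-print {\em arXiv:2609.27020} (2026).

\bibitem[NR]{NR} D.~Nikshych, B.~Riepel,
\textit{Categorical Lagrangian Grassmannians and Brauer-Picard groups of pointed fusion categories},
J.\ Algebra, \textbf{411} (2014), 191--214.

\bibitem[O]{O} V.~Ostrik,
\textit{Module categories over the Drinfeld double of a finite group},
Int.\ Math.\ Res.\ Not.\ (2003), 1507--1520.

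\bibitem[SY]{SY} K.~Shimizu, H.~Yadav,
\textit{Lagrangian algebras and Brauer-Picard groupoids of finite tensor categories},
e-print {\em arXiv:2611.40776} (2026).

\end{thebibliography}

\end{document}
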